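\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Flag Curvature Bounds and Uniform Limits of Finsler Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smooth uniform limits of Finsler metrics with bounded flag curvature are studied, with no assumption on the non-Riemannian quantities. We prove that the lower bound passes to the limit. Conversely, a metric with flag curvature above $a$ is locally a uniform limit of metrics with flag curvature between $a$ and any $b>a$. A characterization of lower flag curvature bounds by approximation follows. Limits of almost flat metrics are shown to have analytic curvature along geodesics.
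\end{abstract}

\section{Introduction}

Deciding which curvature conditions survive a $C^0$ limit is a basic problem of metric geometry. For Riemannian metrics, lower bounds of the sectional curvature survive by triangle comparison, and two-sided bounds survive and force the limit to be $C^{1,\alpha}$ (cf. \cite{BBI,BN}). Lower bounds of the scalar curvature and nonnegative lower bounds of the isotropic curvature also survive \cite{Gr,Ba,Ri}, while upper bounds of the Ricci curvature do not \cite{Lo}. In this paper we consider the same problem for the flag curvature $K$ of a Finsler metric. All metrics are smooth and strongly convex, and the dimension is $n\geq2$. Neither reversibility nor completeness is assumed.

The flag curvature involves four derivatives of the metric, and by itself it does not control triangles. The known comparison theorems for the distance require further bounds on the tangent curvature and on the shape of the norms \cite{Sh,Oh}. S. Ivanov and A. Lytchak \cite{IL} proved that Busemann's convexity of the distance holds only for Berwald metrics. Metric conditions of nonnegative curvature were proposed by M. Kell \cite{Ke}, and a general theory of spaces with Finslerian curvature bounds is still being sought (cf. \cite{FG}). Such a theory needs to know whether a bound on $K$ is stable under limits. To our knowledge this has been open even when the curvature is bounded on both sides and the limit is smooth.

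Our first result gives the stability of the lower bound. We say that $F_j$ \textit{converges uniformly} to $F$, and write $F_j\to F$, if $F_j/F\to1$ uniformly over each compact subset of $M$.

\begin{thm} Let $F_j\to F$ be Finsler metrics on $M$. If $a\leq K_{F_j}\leq b$ for all $j$, then $K_F\geq a$. The upper bound may be replaced by the weaker assumption that, for some $\rho>0$, no $F_j$-geodesic of length at most $\rho$ has conjugate points.
\end{thm}

Nothing is assumed on the derivatives of $F_j$. In particular the fundamental tensors may be unbounded or degenerate, so the Riemannian compactness theory is not available.

Our second result shows that, locally, the lower bound is all that survives.

\begin{thm} Let $a<b$, and let $F$ be a Finsler metric whose flag curvatures at a point $x_0$ are greater than $a$. Then there are a neighborhood $U$ of $x_0$ and Finsler metrics $F_j\to F$ on $U$ with $a<K_{F_j}<b$. If $F$ is reversible, the $F_j$ can be chosen reversible.
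\end{thm}

Here $K_F$ may be much larger than $b$, and $b-a$ may be as small as one likes. The two theorems together give the following characterization.

\begin{coro} A Finsler metric $F$ has $K\geq a$ if and only if, for every $\epsilon>0$, each point has a neighborhood on which $F$ is a uniform limit of Finsler metrics with $|K-a|<\epsilon$.
\end{coro}

For instance, a Riemannian metric has nonnegative sectional curvature exactly when it is, in this sense, locally a limit of almost flat reversible Finsler metrics. The condition in Corollary 1.1 involves no derivative of $F$. It therefore extends the inequality $K\geq a$ to continuous Finsler metrics, consistently with the smooth case.

Our last result shows that the neighborhood in Corollary 1.1 must in general shrink with $\epsilon$.

\begin{thm} Let $F_j\to F$ be Finsler metrics on $M$ with $\sup|K_{F_j}|\to0$. Then along every geodesic of $F$ the Riemann curvature, written in a parallel frame, is a real analytic function of the arc length.
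\end{thm}

We do not decide whether Theorem 1.1 remains true with no hypothesis at all on conjugate points.

The proof of Theorem 1.1 rewrites Rauch's theorem as a linear inequality between quantities which can be integrated by parts along the fibres of $T^*M$. These quantities are Poisson brackets, and the argument is in the spirit of the $C^0$ rigidity of brackets \cite{CV,EP}, though it uses none of those results. Theorem 1.2 is proved by stages of corrugations as in J. Nash \cite{Na}. We keep the geodesic flow and corrugate the fibration by contact transformations, reading the curvature from Jacobi curves \cite{AG,AD,DV}. Deformations of Finsler metrics by canonical transformations also appear in lens rigidity \cite{ES}. Theorem 1.3 rests on Loewner's theorem. The relation between Jacobi fields and holomorphic maps of the upper half plane goes back to L. Lempert and R. Sz\H{o}ke \cite{LS}.

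The paper is organized in the following way. \S2 collects the facts on Jacobi fields and Jacobi curves. In \S3 we prove the convergence of certain integrals on the cotangent bundle, and in \S4 we deduce Theorems 1.1 and 1.3. The corrugations are constructed in \S5. Theorem 1.2 and Corollary 1.1 are proved in \S6.

\section{Jacobi fields and Jacobi curves}

A \textit{Finsler metric} is a function $F:TM\to[0,\infty)$ which is positively homogeneous of degree one, smooth and positive off the zero section, and such that $g_v=\frac12\partial_v^2F^2$ is positive definite for $v\neq0$. Its dual is
\be H(x,p)=\max\{p(v)\,:\,F(x,v)=1\}.\ee
Let $\varphi_t$ be the local flow of $\dot x=\partial_pH$, $\dot p=-\partial_xH$ on $T^*M\setminus0$, and let $\pi$ be the projection to $M$. The flow preserves $H$ and the measure $dx\,dp$, and it commutes with the dilations of the fibres. For $z=(x,p)$ the curve $\gamma(t)=\pi\varphi_t(z)$ is a unit speed geodesic.

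Along $\gamma$ we use the inner product $\langle\cdot,\cdot\rangle=g_{\dot\gamma}$ and the covariant derivative with reference vector $\dot\gamma$. The normal Jacobi fields solve $J''+RJ=0$, where the \textit{Riemann curvature} $R$ is symmetric. The \textit{flag curvatures} with pole $\dot\gamma$ are the numbers $\langle Rw,w\rangle$ for unit vectors $w\perp\dot\gamma$ (cf. \cite{BCS,Sh}).

For a covector $\xi$ at a point of $\gamma$, let $\xi^\perp$ be the normal component of its dual vector. Put
\be Q=\partial_p^2H,\qquad B_t=\partial_p(\pi\circ\varphi_t),\ee
and write $Q[\xi]=Q(\xi,\xi)$. From $g^{-1}=HQ+\dot\gamma\otimes\dot\gamma$ we get
\be Q[\xi]=|\xi^\perp|^2/H.\ee
Moreover $B_t(z)\xi=J(t)$, where $J$ is the normal Jacobi field with
\be J(0)=0,\qquad J'(0)=\xi^\perp/H.\ee
Let $s_a$ be the solution of $s''+as=0$ with $s(0)=0$ and $s'(0)=1$.

\begin{lem} $(i)$ If $K\geq a$ and $\gamma$ has no conjugate points between $0$ and $t$, then for all covectors $\xi$ at $\gamma(0)$ and $\eta$ at $\gamma(t)$,
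\be 2\,\eta(B_t(z)\xi)\leq s_a(|t|)\big(Q(z)[\xi]+Q(\varphi_tz)[\eta]\big).\ee
$(ii)$ If $(2.5)$ holds at $z$ for all $\xi,\eta$ and all small $t>0$, then the flag curvatures with pole $\dot\gamma(0)$ are at least $a$.
\end{lem}
\noindent\textit{Proof}. Replacing $(\xi,\eta)$ by $(c\xi,\pm\eta/c)$ and optimizing over $c>0$, we see that (2.5) for all $\xi,\eta$ is equivalent to
\be |\eta(B_t(z)\xi)|\leq s_a(|t|)\,Q(z)[\xi]^{1/2}\,Q(\varphi_tz)[\eta]^{1/2}.\ee
By (2.3) and (2.4), this says that $|J(t)|\leq s_a(|t|)|J'(0)|$ for all normal Jacobi fields with $J(0)=0$. Thus $(i)$ is Rauch's comparison theorem \cite[Ch. 9]{BCS}. For $(ii)$, take $J'(0)=w$ of unit length and compare
$$|J(t)|=t-\tfrac16\langle Rw,w\rangle t^3+O(t^4),\qquad s_a(t)=t-\tfrac16at^3+O(t^5).\eqno\Box$$

Fix a parallel orthonormal frame of $\dot\gamma^\perp$, and let $A(t)$ be the matrix solution of $A''+RA=0$ with $A(0)=I$ and $A'(0)=0$. Then $A^TA'$ is symmetric. As long as $A$ is invertible, put
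\be S(t)=\int_0^t(A^TA)^{-1}=tI+\tfrac13R(0)t^3+O(t^4).\ee
The matrix $AS$ also solves the Jacobi equation. Hence the Jacobi field with $J(s)=0$ and $J'(s)=u$ is
\be J(t)=A(t)\big(S(t)-S(s)\big)A(s)^Tu.\ee

We next recall how the curvature is read from a curve of Lagrangian subspaces (cf. \cite{AG,AD,DV}). Let $(E,\omega)$ be a symplectic vector space. In Darboux coordinates $(q,u)$ we write $\omega((q,u),(q',u'))=u\cdot q'-u'\cdot q$. Given a smooth curve $L(t)$ of Lagrangian subspaces, choose the coordinates so that $L(0)=\{q=0\}$. Then
$$L(t)=\{q=-S(t)u\}$$
for small $t$, with $S(t)$ symmetric. The curve is \textit{positive} at $0$ if $S'(0)>0$. In this case a linear change of coordinates gives $S=tI+S_2t^2+S_3t^3+O(t^4)$. Replacing $u$ by $u-S_2q$ then gives
\be S=tI+\tfrac13Rt^3+O(t^4),\qquad R=3(S_3-S_2^2).\ee
Coordinates in which $S$ has this form are called \textit{normal}. They are unique up to $(q,u)\mapsto(Oq,Ou)$ with $O$ orthogonal. So $L(0)$ carries an inner product and a symmetric operator $R$, whose eigenvalues we call the \textit{principal curvatures}. For a vector $e\in L(0)$ with normal coordinates $(0,e)$, its \textit{horizontal lift} $e^h$ is the vector with normal coordinates $(e,0)$.

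All these objects depend continuously on the $3$-jet of $L$, and they are defined in the same way at any other time. Positivity and the principal curvatures do not change when $\omega$ is multiplied by a positive constant.

We identify $Y=\{H=1\}$ with the bundle of rays in $T^*M$. It has the contact form $\alpha=p\,dx$, the contact planes $\Xi=\ker\alpha$ with $\omega=d\alpha|_\Xi$, and the Reeb field $X$, which generates $\varphi_t$. For a Lagrangian subbundle $W\subset\Xi$, put
\be L_W(y,t)=d\varphi_{-t}\,W(\varphi_ty)\subset\Xi_y.\ee
If $V$ is the tangent bundle of the fibres, $L_V(y,\cdot)$ is the \textit{Jacobi curve} of $H$ at $y$. The space $\Xi_y$ consists of the normal Jacobi fields, with Darboux coordinates $(J(0),J'(0))$, and $L_V(y,t)=\{J:J(t)=0\}$. By (2.7) these coordinates are normal, and the operator in (2.9) is the Riemann curvature.

\begin{lem} Let $\Phi$ be a diffeomorphism of $Y$ with $\Phi^*\alpha=e^\nu\alpha$, and let $U\subset M$ be open. Suppose that for every $y\in Y$ over $U$ the curve $L_{\Phi_*V}(\Phi y,\cdot)$ is positive at $0$, with principal curvatures in $(a,b)$. Then $\tilde H=e^{-\nu}H$ is dual to a Finsler metric on $U$ with $a<K<b$.
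\end{lem}
\noindent\textit{Proof}. The map $\hat\Phi(ry)=re^{-\nu(y)}\Phi(y)$, $r>0$, is a homogeneous symplectomorphism of $T^*M\setminus0$, and $\tilde H=H\circ\hat\Phi$. So the flow of $\tilde H$ on the bundle of rays is $\Phi^{-1}\varphi_t\Phi$. Consequently $d\Phi$ carries the Jacobi curve of $\tilde H$ at $y$ to $L_{\Phi_*V}(\Phi y,\cdot)$, and it multiplies $\omega$ by a positive constant.

By the linearized Hamilton equations, the velocity $S'(0)$ of the Jacobi curve of $\tilde H$ is the form $\partial_p^2\tilde H$ on $T_x^*M/\mathbb Rp$. This form is therefore positive definite over $U$, and so is $\partial_p^2\tilde H^2$ on $T_x^*M$. Thus $\tilde H$ is dual to a Finsler metric. Its flag curvatures lie between the least and the greatest principal curvature.\hfill$\Box$

\section{Integrations on the cotangent bundle}

In this section we assume that $F_j\to F$, that $K_{F_j}\geq a$, and that no $F_j$-geodesic of length at most $\rho$ has conjugate points. The objects of $F_j$ are denoted by $H_j,\varphi^j_t,Q_j,B^j_t$. The letter $C$ stands for constants independent of $j$. Integrals on $T^*M$ are taken with respect to $dx\,dp$.

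Take a chart centered at a given point which contains the closed Euclidean ball $\overline\B_4$. There is $\Lambda\geq1$ such that
\be \Lambda^{-1}|v|\leq F_j(x,v),\,F(x,v)\leq\Lambda|v|\qquad(x\in\overline\B_4).\ee
Put $\rho'=\min\{\rho,1/\Lambda\}$, and fix $T>0$ with $4\Lambda^2T<\rho'$. We also take $T$ so small that the $F$-geodesics of length at most $4T$ which start in $\B_3$ are determined by their end points.

We shall use the following elementary property of convex functions. Since $F_j$ and $H_j$ are convex on the fibres and their limits are $C^1$,
\be \partial_vF_j\to\partial_vF,\qquad\partial_pH_j\to\partial_pH\ee
uniformly on compact sets away from the zero sections.

\begin{lem} Every $F_j$-geodesic of length at most $4T$ which starts in $\B_3$ is minimizing.
\end{lem}
\noindent\textit{Proof}. We use Klingenberg's lifting argument. For $x\in\B_3$, the map $\exp_x$ of $F_j$ is defined on $\{F_j<\rho'\}$, and it is a $C^1$ local diffeomorphism there. By the Gauss lemma, a path $c$ from $x$ of length less than $\rho'$ has a lift $\tilde c$ starting at $0$, and $F_j(\tilde c)$ never exceeds the length of $c$.

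Let $\gamma$ be a geodesic from $x$ of length $t\leq4T$, and let $c$ be a path with the same end points and length at most $t$. Both lie in $\B_4$. By (3.1), the paths of the linear homotopy between them have length at most $4\Lambda^2T<\rho'$. So the homotopy lifts, and $\tilde c$ ends at $t\dot\gamma(0)$. Hence $c$ has length at least $t$.\hfill$\Box$\\

We do not claim that the geodesic flows converge pointwise. The following convergence in mean is enough.

\begin{lem} Let $Z\subset T^*M\setminus0$ be a compact set over $\overline\B_1$, and let $|t|\leq T$. Then
$$\int_Z|\pi\varphi^j_t-\pi\varphi_t|\to0.$$
\end{lem}
\noindent\textit{Proof}. Put $D_j=|\pi\varphi^j_t-\pi\varphi_t|$. Since $H_j$ is conserved, there is a compact set $Z'\subset T^*M\setminus0$ over $\overline\B_2$ which contains $\varphi^j_s(Z)$ for all $j$ and $|s|\leq T$. We claim that
\be \sup_{z\in Z'}\int_0^TD_j(\varphi^j_sz)\,ds\to0.\ee

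Take any $z_j\in Z'$, and let $\gamma_j(s)=\pi\varphi^j_sz_j$ for $|s|\leq2T$. After passing to a subsequence, $\gamma_j$ converges uniformly to a curve $\gamma$, and $\dot\gamma_j\to\dot\gamma$ weakly. By Lemma 3.1, $d_F(\gamma(s),\gamma(s'))=s'-s$ for $s<s'$. So $\gamma$ is a unit speed $F$-geodesic. Let $P=\partial_vF(\gamma,\dot\gamma)$ be its unit covector. We have $F(\gamma,\dot\gamma_j)\to1$ uniformly, and $\int P(\dot\gamma_j)\,ds\to4T$. Hence the nonnegative functions $F(\gamma,\dot\gamma_j)-P(\dot\gamma_j)$ tend to zero in $L^1$.

By the strict convexity of $F$, it follows that $\dot\gamma_j\to\dot\gamma$ in measure. By (3.2), the covectors $\varphi^j_sz_j/H_j(z_j)=\partial_vF_j(\gamma_j,\dot\gamma_j)$ tend to $P(s)$ in measure. Therefore $\pi\varphi_t(\varphi^j_sz_j)\to\gamma(s+t)$ in measure on $0\leq s\leq T$. On the other hand, $\pi\varphi^j_t(\varphi^j_sz_j)=\gamma_j(s+t)\to\gamma(s+t)$. Since $D_j$ is bounded, (3.3) follows.

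Finally, the invariance of the measure gives
$$\int_ZD_j=\frac1T\int_0^T\!\!\int_{\varphi^j_{-s}(Z)}D_j\circ\varphi^j_s\;ds\leq\frac1T\int_{Z'}\int_0^TD_j\circ\varphi^j_s\,ds\to0.\eqno\Box$$

The tensors $Q_j$ need not be bounded. They are controlled by integration along the fibres.

\begin{lem} Let $Z\subset T^*\B_4\setminus0$ be compact.

$(i)$ If $u_j$ are Lipschitz functions supported in $Z$ with $\int|\partial_pu_j|\leq C$, then $\int u_j(Q_j-Q)\to0$.

$(ii)$ We have $\int_Z\tr Q_j\leq C$.

$(iii)$ If $Z$ lies over $\overline\B_1$ and $|t|\leq T$, then $\int_Z\tr Q_j\circ\varphi^j_t\leq C$ and $\int_Z|B^j_t|\leq C$.
\end{lem}
\noindent\textit{Proof}. Integrating by parts on each fibre, we get
$$\int u_j(Q_j-Q)=-\int\partial_pu_j\otimes(\partial_pH_j-\partial_pH),$$
so $(i)$ follows from (3.2). As $Q_j\geq0$, applying $(i)$ to a fixed cutoff function gives $(ii)$. The first part of $(iii)$ follows from $(ii)$ and the invariance of the measure. By (2.6),
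\be |B^j_t|\leq C\,(\tr Q_j)^{1/2}\,(\tr Q_j\circ\varphi^j_t)^{1/2},\ee
and the second part follows from the Cauchy--Schwarz inequality.\hfill$\Box$\\

We now choose weights which depend only on the end points of a geodesic and on the value of the Hamiltonian. Given $0<\ell\leq T$, $\Theta\in C_c^\infty(\B_{1/2}\times\mathbb R^n)$ and $\chi\in C_c^\infty(0,\infty)$, put
\be \phi_j=\Theta(\pi,\pi\varphi^j_\ell)\,\chi(H_j),\qquad\phi=\Theta(\pi,\pi\varphi_\ell)\,\chi(H).\ee

\begin{prop} For all $s,t\in[0,\ell]$, as matrices in the given chart,
\be \int\phi_j\cdot(Q_j\circ\varphi^j_s)\to\int\phi\cdot(Q\circ\varphi_s),\ee
\be \int\phi_j\cdot(B^j_{t-s}\circ\varphi^j_s)\to\int\phi\cdot(B_{t-s}\circ\varphi_s).\ee
\end{prop}
\noindent\textit{Proof}. Put
$$u_j=\phi_j\circ\varphi^j_{-s}=\Theta(\pi\varphi^j_{-s},\pi\varphi^j_{\ell-s})\,\chi(H_j),\qquad u=\phi\circ\varphi_{-s},\qquad r=t-s.$$
By the invariance of the measure, we have to show that $\int u_jQ_j\to\int uQ$ and $\int u_jB^j_r\to\int uB_r$.

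The functions $u_j$ are uniformly bounded, and they are supported in a fixed compact subset of $T^*\B_1\setminus0$. By Lemma 3.2, $u_j\to u$ in $L^1$. By Lemma 3.3$(iii)$ and $|\partial_pH_j|\leq\Lambda$, we have $\int|\partial_pu_j|\leq C$. Thus Lemma 3.3$(i)$ gives
$$\int u_jQ_j=\int u_jQ+o(1)\to\int uQ.$$
The same lemma applies to the Lipschitz functions $|u_j-u|$, and it gives
$$\int|u_j-u|\tr Q_j=\int|u_j-u|\tr Q+o(1)\to0.$$
By (3.4) and Lemma 3.3$(iii)$, we deduce
$$\int|u_j-u|\,|B^j_r|\leq C\Big(\int|u_j-u|\tr Q_j\Big)^{1/2}\to0.$$
It remains to integrate by parts once more and to use Lemma 3.2:
$$\int uB^j_r=-\int\pi\varphi^j_r\otimes\partial_pu\to-\int\pi\varphi_r\otimes\partial_pu=\int uB_r.\eqno\Box$$

Let $z\in T^*\B_{1/2}\setminus0$. Choose $\Theta,\chi\geq0$ positive at $(\pi z,\pi\varphi_\ell z)$ and at $H(z)$ respectively, and let their supports shrink to these points. By the choice of $T$, the support of $\phi$ shrinks to $\{z\}$. So we have the following.

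\begin{lem} Let $G$ be a continuous function on $T^*\B_{1/2}\setminus0$. If $\int\phi\,G\geq0$ for all $\Theta,\chi\geq0$, then $G\geq0$.
\end{lem}

\section{Limits with bounded flag curvature}

\noindent\textit{Proof of Theorem 1.1}. An upper bound $K_{F_j}\leq b$ excludes conjugate points on geodesics of a fixed small length. So it suffices to work under the assumptions of \S3, in a chart centered at an arbitrary point.

Let $0<\ell\leq T$, and let $\xi,\eta$ be covectors with constant coefficients. By Lemma 2.1$(i)$,
$$s_a(\ell)\big(Q_j[\xi]+(Q_j\circ\varphi^j_\ell)[\eta]\big)-2\,\eta(B^j_\ell\xi)\geq0.$$
Multiply this by $\phi_j$, where $\Theta,\chi\geq0$, and integrate. Proposition 3.1 gives
$$\int\phi\,\Big(s_a(\ell)\big(Q[\xi]+(Q\circ\varphi_\ell)[\eta]\big)-2\,\eta(B_\ell\xi)\Big)\geq0.$$
By Lemma 3.4, the metric $F$ satisfies (2.5) over $\B_{1/2}$ for $t=\ell$. Since $\ell\in(0,T]$ is arbitrary, Lemma 2.1$(ii)$ shows that $K_F\geq a$ there.\hfill$\Box$\\

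When the curvature tends to zero, the two times in (2.5) can be replaced by any finite number of times. We shall then use the following classical result.

\begin{thm}[Loewner, cf. \cite{Do}] Let $\sigma$ be a real $C^1$ function on an open interval. Suppose that for all $t_1<\dots<t_k$ in the interval the matrix with entries
$$\frac{\sigma(t_m)-\sigma(t_l)}{t_m-t_l}\quad(l\neq m),\qquad\sigma'(t_l)\quad(l=m)$$
is positive semidefinite. Then $\sigma$ is real analytic.
\end{thm}

\noindent\textit{Proof of Theorem 1.3}. Put $\epsilon_j=\sup|K_{F_j}|$. For large $j$ the assumptions of \S3 hold with $a=-1$ and $\rho=1$. Take $\ell=T$. Given times $0<t_1<\dots<t_k<T$ and constant covectors $\xi_1,\dots,\xi_k$, define
\be G^{ll}=(Q\circ\varphi_{t_l})[\xi_l],\qquad G^{lm}=G^{ml}=\frac{\xi_m\big((B_{t_m-t_l}\circ\varphi_{t_l})\,\xi_l\big)}{t_m-t_l}\quad(l<m).\ee
Define $G_j^{lm}$ in the same way for $F_j$.

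Consider an $F_j$-geodesic with a parallel frame, and let $\xi_l^\perp$ be taken at time $t_l$. A normal Jacobi field with $J(s)=0$ satisfies
$$|J(t)-(t-s)J'(s)|\leq C\epsilon_j\,|t-s|\,|J'(s)|.$$
By (2.3) and (2.4), it follows that
$$\big|G_j^{lm}-\langle\xi_l^\perp,\xi_m^\perp\rangle/H_j\big|\leq C\epsilon_j\,(G_j^{ll}G_j^{mm})^{1/2}.$$
Summing over $l$ and $m$, we get
$$\sum_{l,m}G_j^{lm}\geq\frac1{H_j}\Big|\sum_l\xi_l^\perp\Big|^2-Ck\epsilon_j\sum_lG_j^{ll}\geq-Ck\epsilon_j\sum_lG_j^{ll}.$$
Multiply by $\phi_j\geq0$, integrate, and let $j\to\infty$. Proposition 3.1 and Lemma 3.4 yield
\be \sum_{l,m}G^{lm}\geq0\qquad\text{on }T^*\B_{1/2}\setminus0.\ee

Now fix $z$ over $\B_{1/2}$ with $H(z)=1$, and let $A$ and $S$ be as in (2.7) along its $F$-geodesic. Decreasing $T$ beforehand, we may assume that $A$ is invertible on $[0,T]$ for all such $z$. Given $e\in\mathbb R^{n-1}$ and real numbers $c_l$, choose $\xi_l$ with $\xi_l^\perp=c_l\,(A(t_l)^T)^{-1}e$. Put $\sigma=e^TSe$. By (2.8),
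$$G^{ll}(z)=c_l^2\,\sigma'(t_l),\qquad G^{lm}(z)=c_lc_m\,\frac{\sigma(t_m)-\sigma(t_l)}{t_m-t_l}.$$
So (4.2) and Theorem 4.1 show that $\sigma$ is analytic on $(0,T)$. By polarization $S$ is analytic, and so is $A^TA=(S')^{-1}$.

Since $A^TA'$ is symmetric, $A$ solves the linear equation
$$A'=\tfrac12A\,(A^TA)^{-1}(A^TA)',$$
whose coefficients are analytic. Hence $A$ and $R=-A''A^{-1}$ are analytic on $(0,T)$. Any given point of a geodesic is covered by this argument: center the chart at that point and start the geodesic slightly earlier.\hfill$\Box$

\section{Contact corrugations}

In this section we construct contact transformations which are close to the identity and change the Jacobi curves by a prescribed amount. For a vector $\zeta$ in a symplectic space and a number $\psi$, consider the symplectic \textit{shear}
\be \T_{\zeta,\psi}=\mathrm{id}+\psi\,\omega(\zeta,\cdot)\,\zeta.\ee
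Note that $\T_{\zeta,\psi}\T_{\zeta,\psi'}=\T_{\zeta,\psi+\psi'}$. The next computation explains why curvature can be lowered.

\begin{lem} Let $L$ be positive at $0$ with curvature operator $R$. Given $e\in L(0)$ and $w\in\mathbb R$, put
$$\psi(t)=wt^2+|e|^2(w^2-1)t^3.$$
Then the curve $\T_{e^h,\psi(t)}L(t)$ has the same subspace and the same inner product at $t=0$, and its curvature operator is $R-3|e|^2e\otimes e$.
\end{lem}
\noindent\textit{Proof}. In normal coordinates the shear is $(q,u)\mapsto(q-\psi\,(e\cdot u)\,e,\,u)$. It replaces $S$ by $S+\psi\,e\otimes e$. The new coefficients are
$$S_2=w\,e\otimes e,\qquad S_3=\tfrac13R+|e|^2(w^2-1)\,e\otimes e,$$
and the claim follows from (2.9).\hfill$\Box$\\

The new curvature does not depend on $w$. We are therefore free to let $w$ oscillate.

Fix $x_0\in M$ and a chart around it. The function $p\cdot(x-x_0)$ vanishes on the fibre $Y_{x_0}$, and its derivative along $X$ equals $1$ there. So a small open neighborhood $\G$ of $Y_{x_0}$ in its zero set is a hypersurface transverse to $X$. For small $\tau_1>0$, the map $(z,t)\mapsto\varphi_tz$ identifies $\G\times(-2\tau_1,2\tau_1)$ with an open subset of $Y$. Let $\G_0\subset\G$ be a compact neighborhood of $Y_{x_0}$.

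We regard functions on $\G$ as functions on this flow box which do not depend on $t$. For a function $f$, define $\zeta_f\in\Xi$ by $\omega(\zeta_f,\cdot)=df|_\Xi$. If $\theta$ is a function on $\G$, then $\zeta_\theta$ is invariant under the flow and $d\theta(\zeta_\theta)=0$. Every vector in $\Xi_z$, $z\in\G$, equals $\zeta_\theta(z)$ for some such $\theta$.

Fix a Riemannian metric on $Y$, and identify subspaces with their orthogonal projections. For two families $L,L'$ of curves in the spaces $\Xi_z$, let $\|L-L'\|$ be the supremum over $z\in\G_0$ of their $C^3$ distance on $|t|\leq\tau_1$. No derivative in $z$ is taken. The action of $C^3$-bounded curves of symplectic maps on $C^3$-bounded curves of subspaces is Lipschitz in both arguments.

\begin{de} A compactly supported diffeomorphism $\Phi$ of $Y$ with $\Phi^*\alpha=e^\nu\alpha$ is called $\epsilon$-small if $|\nu|\leq\epsilon$ and $\Phi$ moves each point by at most $\epsilon$.
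\end{de}

The composition of an $\epsilon$-small map and an $\epsilon'$-small map is $(\epsilon+\epsilon')$-small.

\begin{lem} Let $W\subset\Xi$ be a smooth Lagrangian subbundle, and let $\theta\in C^\infty(\G)$. Let $\psi(z,t,s)$ be smooth, compactly supported in $(z,t)$, and $2\pi$-periodic in $s$ with mean zero. Then for large $\lambda$ there are $O(\lambda^{-1})$-small maps $\Phi_\lambda$ such that
\be \big\|L_{\Phi_{\lambda*}W}-\T_{\zeta_\theta(z),\,\psi(z,t,\lambda\theta(z))}\,L_W\big\|=O(\lambda^{-1}).\ee
\end{lem}
\noindent\textit{Proof}. Write $y=(z,t)$, and let $h(y,s)$ be the periodic solution of $h_{ss}=\psi$ with mean zero. For a function $f$, the vector field $Z_f=fX-\zeta_f$ satisfies $\mathcal L_{Z_f}\alpha=(Xf)\,\alpha$. Take
\be f(y)=-\lambda^{-2}h(y,\lambda\theta(y)),\ee
and let $\Phi_\lambda$ be the time one map of $Z_f$. With $r=1/\lambda$ and $s=\lambda\theta(y)$, we have
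$$Z_f=r\,h_s\,\zeta_\theta+r^2Z',\qquad Z'(y,s)=\zeta_{h(\cdot,s)}-hX.$$
Since $X\theta=0$, we also have $Xf=O(r^2)$. Thus $\Phi_\lambda$ is $O(r)$-small.

Along an orbit of $Z_f$, the pair $(y,s)$ solves
$$\dot y=r\,h_s\,\zeta_\theta+r^2Z',\qquad\dot s=r\,d\theta(Z'),$$
because $d\theta(\zeta_\theta)=0$. This is a compactly supported system on $Y\times S^1$ which depends smoothly on $r$, including at $r=0$. Therefore
$$\Phi_\lambda^{-1}(y)=P(y,\lambda\theta(y),r),\qquad P(y,s,r)=y-r\,h_s\,\zeta_\theta+O(r^2),$$
where $P$ is smooth in $(y,s,r)$. The differential of $\Phi_\lambda^{-1}$ at $y$ is the value at $s=\lambda\theta(y)$ of
$$\mathcal D(y,s,r)=\partial_yP+r^{-1}\partial_sP\otimes d\theta.$$
The map $\mathcal D$ extends smoothly to $r=0$, where it equals $\mathrm{id}-\psi\,\zeta_\theta\otimes d\theta$. This map is invertible, and its inverse restricts to $\T_{\zeta_\theta,\psi}$ on $\Xi$. It follows that
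$$(\Phi_{\lambda*}W)(y)=\mathcal W(y,\lambda\theta(y),r),\qquad\mathcal W=\mathcal D^{-1}(W\circ P),$$
where $\mathcal W$ is smooth for small $r\geq0$ and $\mathcal W(y,s,0)=\T_{\zeta_\theta,\psi(y,s)}W(y)$. The argument $\lambda\theta$ does not depend on $t$. Hence differentiation in $t$ produces no factor $\lambda$, and (5.2) follows.\hfill$\Box$\\

A continuous field of vectors is only locally close to a field $\zeta_\theta$. We patch the local corrugations by a partition of unity. Put $w_0=\sqrt{4n-2}$.

\begin{prop} Let $W\subset\Xi$ be a smooth Lagrangian subbundle. Let $\zeta$ be a continuous section of $\Xi$ over $\G_0$, let $\mu$ be a continuous function on $\G_0$, and let $\epsilon>0$. Then there are a continuous function $w:\G_0\to[-w_0,w_0]$ and an $\epsilon$-small map $\Phi$ such that
\be \|L_{\Phi_*W}-\T_{\zeta,\psi}L_W\|\leq\epsilon,\qquad\psi=wt^2+\mu\,(w^2-1)\,t^3.\ee
\end{prop}
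\noindent\textit{Proof}. Let $0<\delta<1$. Since $\dim\G=2n-2$, we can cover $\G_0$ by small open sets $O_1,\dots,O_N\subset\G$ so that no point lies in more than $2n-1$ of them. If the sets are small enough, there are functions $\theta_k\in C^\infty(\G)$ and constants $\mu_k$ with
\be |\zeta_{\theta_k}-\zeta|<\delta,\qquad|\mu_k-\mu|<\delta\qquad\text{on }O_k\cap\G_0.\ee
Choose $\rho_k\in C_c^\infty(O_k)$ with $\sum\rho_k^2=1$ on $\G_0$. Choose also an even function $\beta\in C_c^\infty(-2\tau_1,2\tau_1)$ which equals $1$ on $[-\tau_1,\tau_1]$.

We define frequencies $\lambda_k$ one after another, and we put $w_k=\sqrt2\,\rho_k\cos(\lambda_k\theta_k)$. Let $W_0=W$. Suppose that $\lambda_1,\dots,\lambda_{k-1}$ and $W_{k-1}$ have been chosen. The function
\be \psi_k=\beta(t)\Big[\sqrt2\,\rho_k\cos s\cdot t^2+\mu_k\Big(\rho_k^2\cos2s+2\sqrt2\,\rho_k\cos s\sum_{l<k}w_l\Big)t^3\Big]\ee
is smooth and has mean zero in $s$. Apply Lemma 5.2 to $W_{k-1}$, $\theta_k$ and $\psi_k$. Take $\lambda_k$ so large that the resulting map $\Phi_k$ is $\delta/N$-small and the error in (5.2) is at most $\delta/N$. Put $W_k=\Phi_{k*}W_{k-1}$.

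Let $\Phi=\Phi_N\circ\dots\circ\Phi_1$ and $w=\sum w_k$. The map $\Phi$ is $\delta$-small. On $\G_0$, the function $w$ and all its partial sums are bounded by $\sqrt2\sum|\rho_k|\leq w_0$. For $s=\lambda_k\theta_k$ and $|t|\leq\tau_1$ we have
$$\psi_k=w_kt^2+\mu_k\Big(w_k^2-\rho_k^2+2w_k\sum_{l<k}w_l\Big)t^3.$$
The expressions in parentheses add up to $w^2-1$ on $\G_0$.

At each $z\in\G_0$, at most $2n-1$ of the shears $\T_k=\T_{\zeta_{\theta_k},\psi_k}$ differ from the identity. Each of them is bounded in $C^3$, as a function of $t$, independently of $\delta$, $N$ and the frequencies. Hence all their partial products are bounded in the same way, and the $N$ errors add up to
$$\|L_{\Phi_*W}-\T_N\cdots\T_1L_W\|\leq C\delta.$$
Shears along the same vector compose by adding their coefficients. So by (5.5), the product $\T_N\cdots\T_1$ differs from $\T_{\zeta,\psi}$ by at most $C\delta$ in $C^3$. The constants depend on $W$, $\zeta$ and $\mu$, but not on $\delta$. Taking $\delta$ small proves (5.4).\hfill$\Box$

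\section{Approximation by pinched metrics}

\noindent\textit{Proof of Theorem 1.2}. Choose $c\in(a,b)$ smaller than all the flag curvatures at $x_0$. Take the set $\G_0$ of \S5 so small that $R_z-cI$ is positive definite on $V_z$ for all $z\in\G_0$. There are continuous sections $e_1,\dots,e_m$ of $V$ over $\G_0$ such that
\be R-cI=\sum_{i=1}^m3|e_i|^2\,e_i\otimes e_i.\ee
Indeed, apply $(R-cI)^{1/2}$ to local orthonormal frames, and multiply by cutoff functions whose squares add up to $1$. This gives sections $u_i$ with $R-cI=\sum u_i\otimes u_i$. Then put $e_i=(3|u_i|^2)^{-1/4}u_i$, with $e_i=0$ where $u_i=0$.

We first describe the curves that we want to approximate. For $z\in\G_0$ and $\mathbf w=(w_1,\dots,w_m)\in[-w_0,w_0]^m$, put $L_0=L_V(z,\cdot)$ and
\be L_i(z,\mathbf w)=\T_{\zeta_i,\psi_i}L_{i-1}(z,\mathbf w),\qquad\psi_i=w_it^2+|e_i|^2(w_i^2-1)t^3.\ee
Here $\zeta_i$ is the horizontal lift of $e_i(z)$ for the curve $L_{i-1}(z,\mathbf w)$ at $t=0$. It depends only on $z,w_1,\dots,w_{i-1}$. By Lemma 5.1, all these curves pass through $V_z$ at $t=0$ and induce the same inner product on it. By (6.1), the curvature operator of $L_m(z,\mathbf w)$ at $t=0$ is $cI$.

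The curves $L_i(z,\mathbf w)$ and the shears in (6.2) depend continuously on $(z,\mathbf w)$ in the $C^3$ topology, and $(z,\mathbf w)$ ranges over a compact set. Hence there are $\tau\in(0,\tau_1)$ and $\epsilon_0>0$ with the following property.

\medskip
\noindent$(*)$ A Lagrangian curve in $\Xi_z$ within $C^3$ distance $\epsilon_0$ of some $L_m(z,\mathbf w)$ is positive for $|t|\leq\tau$, and its principal curvatures there lie in $(a,b)$.
\medskip

\noindent Choose a relatively compact neighborhood $U$ of $x_0$ such that the part of $Y$ over $\overline U$ lies in the interior of $\G_0\times[-\tau,\tau]$. So far no corrugation has been made, and $U$ is now fixed.

Let $0<\epsilon<1$. We apply Proposition 5.1 $m$ times, starting from $W_0=V$. Suppose that $W_{i-1}$ and the continuous functions $w_1,\dots,w_{i-1}$ on $\G_0$ are known. Apply the proposition with
$$W=W_{i-1},\qquad\zeta(z)=\zeta_i\big(z,w_1(z),\dots,w_{i-1}(z)\big),\qquad\mu=|e_i|^2.$$
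It gives a function $w_i$ and an $\epsilon$-small map $\Phi_i$. Put $W_i=\Phi_{i*}W_{i-1}$. The shears in (6.2) form a compact family which does not depend on $\epsilon$. So by induction,
$$\big\|L_{W_i}-L_i\big(z,\mathbf w(z)\big)\big\|\leq C_i\epsilon,$$
with $C_i$ independent of $\epsilon$.

The map $\Phi=\Phi_m\circ\dots\circ\Phi_1$ is $m\epsilon$-small, and $\Phi_*V=W_m$. For small $\epsilon$ we have $C_m\epsilon<\epsilon_0$, and $\Phi$ sends the part of $Y$ over $U$ into $\G_0\times[-\tau,\tau]$. If $\Phi y=\varphi_{t_0}z$, the curve $L_{W_m}(\Phi y,t)$ is the image of $L_{W_m}(z,t_0+t)$ under the symplectic map $d\varphi_{t_0}$. By $(*)$ and Lemma 2.2, the function $\tilde H=e^{-\nu}H$ is dual to a Finsler metric $\tilde F$ on $U$ with $a<K_{\tilde F}<b$. Since $|\nu|\leq m\epsilon$, we have
$$e^{-m\epsilon}\leq\tilde F/F\leq e^{m\epsilon}.$$
Letting $\epsilon\to0$ gives the required sequence.

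Now assume that $F$ is reversible. The involution $\iota(x,p)=(x,-p)$ acts freely on $Y$, and it satisfies $\iota^*\alpha=-\alpha$ and $\iota\varphi_t=\varphi_{-t}\iota$. Take $\G$, $\G_0$, the Riemannian metric on $Y$ and the sections $e_i$ invariant under $\iota$. We show by induction on $i$ that $w_i$ can be chosen odd under $\iota$ and that $\Phi_i$ can be chosen to commute with $\iota$.

Suppose that $w_1,\dots,w_{i-1}$ are odd. Then (6.2) shows that $d\iota$ carries the curve $L_{i-1}$ over $z$ to the curve $L_{i-1}$ over $\iota z$, with $t$ replaced by $-t$. As $\iota$ changes the sign of $\omega$, the section $\zeta$ used at stage $i$ satisfies $\zeta\circ\iota=-d\iota\,\zeta$. The field $\zeta_\theta$ has the same symmetry whenever $\theta$ is even.

In the proof of Proposition 5.1 we may therefore pull the cover back from $\G/\iota$, so that each $O_k$ consists of two disjoint pieces exchanged by $\iota$. We take $\theta_k$ even and $\rho_k$ odd. Then each $w_k$ there is odd, and (5.6) gives $\psi_k(\iota z,-t,s)=-\psi_k(z,t,s)$. The functions $f$ in (5.3) are thus odd, and the fields $Z_f$ are invariant under $\iota$. This completes the induction. So $\Phi$ commutes with $\iota$, the function $\nu$ is even, and $\tilde F$ is reversible.\hfill$\Box$\\

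\noindent\textit{Proof of Corollary 1.1}. If $K_F\geq a$, apply Theorem 1.2 with the bounds $a-\epsilon$ and $a+\epsilon$. Conversely, if the approximations exist, Theorem 1.1 gives $K_F\geq a-\epsilon$ for every $\epsilon>0$.\hfill$\Box$\\

\noindent\textbf{Remark.} Consider a Riemannian surface of positive curvature whose curvature, along some geodesic through $x_0$, is not analytic at $x_0$. By Theorem 1.2, for each $\epsilon>0$ its metric is a limit of Finsler metrics with $|K|<\epsilon$ on some neighborhood of $x_0$. By Theorem 1.3, no single neighborhood works for all $\epsilon$.

\end{document}
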